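\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\hot}{\mathrm{h.o.t.}}

\newtheorem*{main}{Main Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]

\title[Divergent periods and non-embeddability]
{Divergent periods and non-embeddable formal classes of unipotent diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rib\'on proved that the infinitesimal generator of a unipotent holomorphic germ of
$(\CC^2,0)$ need not be formally conjugate to a convergent vector field. We give a short
elementary proof. Our examples preserve the function $xy$, and the obstruction is the
divergence of a formal period along its level curves. The period depends on the
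diffeomorphism in a triangular way, so it can be made divergent by choosing signs one
at a time.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the following theorem of Rib\'on \cite{Rib}.

\begin{main}
Some unipotent germ of holomorphic diffeomorphism of $(\CC^2,0)$ has a non-embeddable
formal class.
\end{main}

A germ $\varphi$ is \emph{unipotent} if $1$ is the only eigenvalue of its linear part. It
is then the time-one map of exactly one formal vector field with nilpotent linear part,
its infinitesimal generator $\log\varphi$. The formal class of $\varphi$ is
\emph{embeddable} if a formal change of coordinates makes $\log\varphi$ convergent. In one
variable this is always possible, and the resulting flows are the models used in the
analytic classification of parabolic germs (see \cite{Eca}).

The only earlier proof known to us is that of \cite{Rib}. It treats germs with two curves
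of fixed points, and its obstruction is the divergence of a formal transport mapping from
one curve to the other. Divergence is obtained indirectly. P\'erez-Marco's
potential-theoretic dichotomy \cite{PM} reduces the problem to a linear difference
equation. This is converted into a differential equation, which is studied with the
uniform boundedness principle and estimates for the inverses of Hilbert matrices. A theorem
on generators of entire functions \cite{AR} gives the final contradiction.

These steps become unnecessary if one works instead with the germs
\[
\varphi_u(x,y)=\bigl(xe^{u(x,y)},\,ye^{-u(x,y)}\bigr),\qquad u=x-y+\hot
\]
They preserve $c=xy$. We look for formal solutions of the Abel equation
\begin{equation}\label{equ:abel}
A\circ\varphi_u=A+1
\end{equation}
of the form $A=P(c)\log x+T$, where $P\in\CC[[c]]$ and $T\in\CC((x))[[c]]$, and we call
$P$ the \emph{period} of $A$. For a convergent flow, $2\pi iP(c)$ is the complex time
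needed to go round a loop in the curve $xy=c$. This leads to the following obstruction.

\begin{pro}\label{pro:obs}
Let $u=x-y+\hot$ be convergent. If the formal class of $\varphi_u$ is embeddable, then
\eqref{equ:abel} has a solution with convergent period.
\end{pro}

We then take $u=v(x)-\sum_{k\ge1}\lambda_ky^k$. The period is unique, and its coefficients
have the form
\[
P_k=\beta_k\lambda_k+Q_k(\lambda_1,\dots,\lambda_{k-1}).
\]
The numbers $\beta_k$ depend only on the one-variable germ $g=xe^{v(x)}$, and
$\sum\beta_kc^k$ diverges when the generator of $g$ does. Euler's series $\sum n!\,x^{n+1}$
provides such a germ. At each step one of the signs $\lambda_k=\pm1$ gives
$|P_k|\ge|\beta_k|$, and the theorem follows. The proof uses only textbook facts, chiefly
unique factorization, the implicit function theorem, the Morse lemma and holomorphic
dependence on initial conditions.

Two ideas are taken from \cite{Rib}: the Jacobian forces a formal conjugacy to converge
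along a curve of fixed points, and a divergent generator in one variable can be detected
by the first variation of an invariant in two. The formal period appears as an invariant
in the work of Klime\v{s} and Stolovitch \cite{KS} on reversible parabolic germs with a
Morse first integral. They leave its convergence open in that setting; we do not impose
reversibility. Lemma \ref{lem:centre} is a form of the Poincar\'e--Lyapunov centre theorem
(see \cite{MM} for general results), proved by the classical passage to polar coordinates.
Forcing divergence by successive choices of coefficients goes back to Cremer
\cite{Cre}; see also \cite[\S25]{SM}. Euler's equation is a standard source of divergence
in this subject \cite{MR}, and we claim no novelty for Lemma \ref{lem:euler}.

\section{Basic facts}\label{sec:basic}

Let $\psi$ be a unipotent formal diffeomorphism and put $\Theta f=f\circ\psi-f$. Recall
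that $\log\psi=\sum_{j\ge1}(-1)^{j+1}\Theta^j/j$ as an operator on power series. Hence a
series invariant under $\psi$ is a first integral of $\log\psi$. If $\psi$ is tangent to the
identity, then $\log\psi$ and $\psi-Id$ have the same $2$-jet. The Taylor coefficients of
$\exp(t\log\psi)$ are polynomials in $t$.

Put
\[
c=xy,\qquad D=x\frac{\partial}{\partial x}-y\frac{\partial}{\partial y},\qquad
\varphi_s=(xe^s,ye^{-s}),
\]
where $s\in\CC[[x,y]]$ and $s(0)=0$. By unique factorization, the maps $\varphi_s$ are
exactly the formal diffeomorphisms that are tangent to the identity and preserve $c$. They
form a group $\mathcal G$, and direct computation gives
\begin{equation}\label{equ:group}
\varphi_{s_1}\circ\varphi_{s_2}=\varphi_{s_2+s_1\circ\varphi_{s_2}},\qquad
\Jac\varphi_s=1+Ds,
\end{equation}
where $\Jac$ is the Jacobian determinant.

Let $\CC((x))$ be the field of formal Laurent series with finite polar part, and let $\Res$
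denote the coefficient of $x^{-1}$. Composition with $\varphi_s$ preserves the ideals $(x)$
and $(y)$ of $\CC[[x,y]]$. It therefore extends to an automorphism of the ring
\[
K=\CC((x))[[y]]=\CC((x))[[c]],
\]
which is the $y$-adic completion of $\CC[[x,y]][1/x]$. We adjoin a symbol $\log x$ and set
\[
L=\CC((x))\oplus\CC\log x,\qquad L[[c]]=K\oplus\CC[[c]]\log x .
\]
By \eqref{equ:group}, the rule
\[
(P(c)\log x+T)\circ\varphi_s=P(c)\log x+P(c)s+T\circ\varphi_s
\]
defines a right action of $\mathcal G$ on $L[[c]]$. In the variables $(x,c)$ it is the
substitution $x\mapsto xe^{s(x,c/x)}$, and $D$ becomes $x\,\partial/\partial x$, with
$D\log x=1$.

\begin{defi}
The period of $A\in L[[c]]$ is the coefficient $P\in\CC[[c]]$ of $\log x$ in $A$.
\end{defi}

The action of $\mathcal G$ does not change periods. Solutions of \eqref{equ:abel} are
always taken in $L[[c]]$.

\section{Formal conjugacy}

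In this section we prove Proposition \ref{pro:obs}. The point is to show that a formal
conjugacy to a convergent flow can be taken in $\mathcal G$.

\begin{lem}\label{lem:centre}
Let $Z=D+\hot$ be a convergent vector field and let $F\in\CC[[x,y]]$ satisfy $Z(F)=0$. If
$f(t)=F(t,t)$ converges, then so does $F$.
\end{lem}

\begin{proof}
Substitute $x=re^{i\theta}$, $y=re^{-i\theta}$, with $r$ complex and small. Then $Z$ becomes
$\dot r=O(r^2)$, $i\dot\theta=1+O(r)$. Its trajectories satisfy $dr/d\theta=R(r,\theta)$,
where $R=O(r^2)$ is holomorphic near $\{0\}\times[0,2\pi]$. The formal series
$G=F(re^{i\theta},re^{-i\theta})=\sum_nG_n(\theta)r^n$ solves
\[
\frac{\partial G}{\partial\theta}+R\,\frac{\partial G}{\partial r}=0,\qquad G(r,0)=f(r).
\]
This problem has only one formal solution, since it prescribes $G_n(0)$ and expresses
$G_n'$ in terms of $G_0,\dots,G_{n-1}$.

Let $\rho(r,\theta)$ be the value at angle $0$ of the trajectory through $(r,\theta)$.
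Since $r=0$ is a trajectory, $\rho$ is holomorphic near $\{0\}\times[0,2\pi]$ and vanishes
for $r=0$. The function $f\circ\rho$ solves the same problem, so $G$ is its Taylor series
in $r$. Cauchy's inequalities give $|G_n|\le C^{n+1}$ on $[0,2\pi]$ for some $C$. The
coefficients of degree $n$ of $F$ are Fourier coefficients of $G_n$, so they obey the same
bound.
\end{proof}

\begin{lem}\label{lem:conj}
Let $u=x-y+\hot$ be convergent, and suppose that the formal class of $\varphi_u$ is
embeddable. Then $\varphi_u\circ\sigma=\sigma\circ\exp(bD)$ for some $\sigma\in\mathcal G$
and some convergent $b=x-y+\hot$
\end{lem}

\begin{proof}
We have $\varphi_u\circ\sigma=\sigma\circ\psi$, where $\sigma$ is a formal diffeomorphism
and $Y=\log\psi$ converges. After conjugating $Y$ by a linear map, we may assume that
$\sigma$ is tangent to the identity. Then $Y=(x-y)D+\hot$ The series
$F=c\circ\sigma=xy+\hot$ is invariant under $\psi$, so $Y(F)=0$. These properties persist
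when $Y$ is conjugated by a convergent map tangent to the identity and $\sigma$ is changed
accordingly. We claim that $F$ converges.

Write $Y=qZ$, where $q$ is a greatest common divisor in $\CC\{x,y\}$ of the components of
$Y$. The components $Z_1,Z_2$ of $Z$ generate an ideal containing a power of the maximal
ideal, so they are also coprime in $\CC[[x,y]]$. So are the derivatives $F_x=y+\hot$ and
$F_y=x+\hot$ Hence $Z_1F_x+Z_2F_y=0$ shows that $(Z_1,Z_2)$ is a unit times $(F_y,-F_x)$.
Rescaling $q$ by a constant, we get $Z=D+\hot$ and $q=x-y+\hot$ Taking $(q+y,y)$ as new
coordinates, we may assume that $q=x-y$.

Now $\psi$ fixes the diagonal pointwise. Therefore the formal curve $\gamma(t)=\sigma(t,t)$
satisfies $\varphi_u\circ\gamma=\gamma$, and the chain rule applied to
$\varphi_u\circ\sigma=\sigma\circ\psi$ gives $(\Jac\varphi_u)(\gamma(t))=(\Jac\psi)(t,t)$.
By \eqref{equ:group}, these two identities say that
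\[
u(\gamma(t))=0,\qquad (Du)(\gamma(t))=(\Jac\psi)(t,t)-1 .
\]
Since $(u,Du)=(x-y,x+y)+\hot$ is a convergent system of coordinates, $\gamma$ converges.
So does $F(t,t)=c\circ\gamma(t)$, and Lemma \ref{lem:centre} proves the claim.

By the Morse lemma, a convergent change of coordinates tangent to the identity makes
$F=xy$. Then $\sigma\in\mathcal G$, and $Y(xy)=0$ gives $Y=bD$ with $b$ as stated.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:obs}]
Take $b$ and $\sigma$ as in Lemma \ref{lem:conj}. Since $b(x,0)=x+\hot$, we can expand
\[
\frac1{b(x,c/x)}=\sum_{k\ge0}w_k(x)c^k\in K .
\]
The $w_k$ are meromorphic on a common small disc $|x|\le\eta$, with no pole other than $0$,
and for small $c$ the series converges uniformly on $|x|=\eta$. Let $B_k\in L$ be a
primitive of $w_k/x$ and put $B=\sum B_kc^k$. Then $b\,DB=1$, and the period of $B$ is the
convergent series
\[
\sum_{k\ge0}\Res(w_k/x)\,c^k=\frac1{2\pi i}\int_{|x|=\eta}\frac{dx}{x\,b(x,c/x)} .
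\]
The flow $\psi_t=\exp(tbD)$ lies in $\mathcal G$. Differentiating coefficient by
coefficient, we get $\frac{d}{dt}(B\circ\psi_t)=(b\,DB)\circ\psi_t=1$, so
$B\circ\psi_1=B+1$. Thus $A=B\circ\sigma^{-1}$ solves \eqref{equ:abel}. It has the same
period as $B$, because $\sigma\in\mathcal G$.
\end{proof}

\section{The Abel equation}\label{sec:abel}

Fix a convergent germ $g=x+x^2+\hot$ and write $g=xe^{v(x)}$, where $v=x+\hot$ Define
$\delta:L\to\CC((x))$ by $\delta B=B\circ g-B$, with $\delta\log x=v$.

\begin{lem}\label{lem:one}
The operator $\delta$ is onto and its kernel is $\CC$. If $\delta a=1$, then
$a'=x^{-2}(1+O(x))$, and the coefficient of $\log x$ in any $B\in L$ equals
$\Res(a'\,\delta B)$.
\end{lem}

\begin{proof}
We have $\delta x^n=nx^{n+1}+\hot$ for $n\neq0$, and $\delta\log x=x+\hot$ Each integer
occurs exactly once as the order of one of these series. This gives the first assertion and
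the form of $a'$.

The form $da$ is invariant under $g$. So for $B\in\CC((x))$ we have
$\delta B\,da=g^*(B\,da)-B\,da$, which has zero residue because residues are invariant under
changes of variable. Finally, $\Res(a'\,\delta\log x)=1$.
\end{proof}

Fix $a\in L$ with $\delta a=1$. Let $\beta_k$ be the coefficient of $x^{k-1}$ in the
Laurent series $g\,(a')^2/g'$.

\begin{pro}\label{pro:tri}
Let $u=v(x)-h(y)$, where $h=\sum_{k\ge1}\lambda_ky^k$. Then \eqref{equ:abel} has solutions,
and they all have the same period $\sum P_kc^k$. For $k\ge1$,
\[
P_k=\beta_k\lambda_k+Q_k ,
\]
where $Q_k$ depends only on $g$ and $\lambda_1,\dots,\lambda_{k-1}$.
\end{pro}

\begin{proof}
In the variables $(x,c)$, the map $\varphi_u$ is the substitution
$x\mapsto g(x)e^{-h(c/x)}$. For $A=\sum A_jc^j$ with $A_j\in L$, Taylor's formula gives
\[
A\circ\varphi_u=\sum_{j,m\ge0}c^j\,\frac{(-h(c/x))^m}{m!}\,(D^mA_j)\circ g .
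\]
The coefficient of $c^0$ in \eqref{equ:abel} reads $\delta A_0=1$, so $A_0=a$ up to a
constant. For $k\ge1$, the coefficient of $c^k$ involves no $\lambda_l$ with $l>k$, and it
involves $\lambda_k$ only through the term $j=0$, $m=1$. It reads
\[
\delta A_k=\lambda_kx^{-k}\,(Da)\circ g+R_k ,
\]
where $R_k\in\CC((x))$ is determined by $\lambda_1,\dots,\lambda_{k-1}$ and
$DA_0,\dots,DA_{k-1}$. By Lemma \ref{lem:one} and induction, $A_k$ exists and is determined
up to a constant by $\lambda_1,\dots,\lambda_k$. In particular $R_k$ is determined by
$\lambda_1,\dots,\lambda_{k-1}$.

Differentiating $a\circ g=a+1$ gives $(Da)\circ g=g\,a'/g'$. The residue formula of Lemma
\ref{lem:one} now yields
\[
P_k=\lambda_k\Res\bigl(x^{-k}g\,(a')^2/g'\bigr)+\Res(a'R_k)
   =\beta_k\lambda_k+\Res(a'R_k). \qedhere
\]
\end{proof}

\section{End of the proof of the Main Theorem}\label{sec:end}

It remains to choose $g$ and the numbers $\lambda_k$.

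\begin{lem}\label{lem:euler}
There is a convergent germ $g=x+x^2+\hot$ for which $a'$ diverges.
\end{lem}

\begin{proof}
Euler's series $E=\sum_{n\ge0}n!\,x^{n+1}$ satisfies $E-x^2E'=x$. Put $x_t=x/(1+tx)$. Since
$\partial_tx_t=-x_t^2$, we have $\partial_t(e^tE(x_t))=e^tx_t$, and hence
\begin{equation}\label{equ:euler}
e^tE(x_t)-E(x)=x\,I(x,t),\qquad I(x,t)=\int_0^t\frac{e^r\,dr}{1+rx}.
\end{equation}
This is an identity of power series in $x$ whose coefficients are entire in $t$.

The function $I$ is holomorphic near $(0,2\pi i)$, and $I(0,t)=e^t-1$. The implicit function
theorem gives $\tau\in\CC\{x\}$ with $\tau(0)=2\pi i$ and $I(x,\tau(x))=0$. Consider the
convergent germ
\[
g(x)=\frac{x}{1+x\tau(x)}=x-2\pi i\,x^2+\hot
\]
Setting $t=\tau(x)$ in \eqref{equ:euler} gives $E\circ g=e^{-\tau}E$. Let
$\log E=\log x+\log(E/x)\in L$, and define $\delta$ from this $g$ as before. Then
$\delta\log E$ is a power series without constant term whose exponential is $e^{-\tau}$, so
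it equals $2\pi i-\tau$. Also $\delta(1/x)=\tau$. Hence $a=(1/x+\log E)/(2\pi i)$ satisfies
$\delta a=1$, and
\[
2\pi i\,a'=-\frac1{x^2}+\frac{E'}{E}=-\frac1{xE}
\]
diverges. In the coordinate $-2\pi i\,x$ the germ $g$ has the required form.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $g=xe^{v(x)}$ as in Lemma \ref{lem:euler}. The series $\sum_{k\ge1}\beta_kx^{k-1}$
diverges. Otherwise $g\,(a')^2/g'$ would converge, hence so would the unit $(x^2a')^2$ and
its square root $x^2a'$.

Put $\lambda_1=1$. For $k=2,3,\dots$ choose successively $\lambda_k\in\{1,-1\}$ such that
\[
|\beta_k\lambda_k+Q_k|\ge|\beta_k| .
\]
This is possible because $Q_k$ is already determined and
$|Q_k+\beta_k|+|Q_k-\beta_k|\ge2|\beta_k|$. The series
\[
u=v(x)-\sum_{k\ge1}\lambda_ky^k=x-y+\hot
\]
converges, so $\varphi_u$ is a holomorphic germ tangent to the identity. By Proposition
\ref{pro:tri}, the period of every solution of \eqref{equ:abel} satisfies
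$|P_k|\ge|\beta_k|$ for $k\ge2$, and so it diverges. By Proposition \ref{pro:obs}, the formal
class of $\varphi_u$ is not embeddable.
\end{proof}

\section{Remarks and generalizations}

The generator of $g$ is $(1/a')\,\partial/\partial x$, so any $g=x+x^2+\hot$ with divergent
generator can replace the germ of Lemma \ref{lem:euler}. Moreover, almost every choice of
signs works. Indeed, let $\lambda_2,\lambda_3,\dots$ be independent and uniform in
$\{1,-1\}$. Given the earlier signs, $|P_k|\ge|\beta_k|$ has probability at least $1/2$. So
almost surely this inequality holds infinitely often along a fixed subsequence on which
$|\beta_k|^{1/k}\to\infty$.

It is also stated in \cite{Rib} that examples exist in every dimension $n\ge2$, and that in
the plane one may allow vector fields that are not nilpotent. We obtain both extensions at
once. For $n>2$ we use the following case of Brjuno's convergence theorem \cite{Bru}.
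\emph{Let $\Lambda\ne0$ be a diagonal linear vector field with rational eigenvalues. If a
convergent field $Z=\Lambda+\hot$ is formally conjugate to a unit times $\Lambda$, then a
convergent change of coordinates tangent to the identity turns $Z$ into a unit times
$\Lambda$.}

\begin{pro}
For every $n\ge2$ there is a holomorphic germ $\Phi$ of $(\CC^n,0)$, tangent to the
identity, which is not formally conjugate to $\exp(Y)$ for any convergent vector field $Y$
vanishing at $0$.
\end{pro}

\begin{proof}
Take $u$ as in Section \ref{sec:end}. In coordinates $p=(x,y,z_1,\dots,z_{n-2})$ put
\[
\Lambda=D+\sum_j\bigl(j+\tfrac12\bigr)z_j\frac{\partial}{\partial z_j},\qquad
U=u+\sum_jz_j,\qquad \Phi(p)=e^{U(p)\Lambda}p ,
\]
identifying linear fields with matrices. The restriction of $\Phi$ to $z=0$ is $\varphi_u$.
The quadratic part of $\Phi$ is $\ell\Lambda$, where $\ell=x-y+\sum z_j$. Suppose that
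$\Phi\circ\sigma=\sigma\circ\exp(Y)$. We may assume that $\sigma$ is tangent to the
identity, so that $\exp(Y)=Id+\ell\Lambda+\hot$

Let $M$ be the linear part of $Y$. Since $\exp(tY)$ commutes with $\exp(Y)$, comparing
quadratic terms shows that $e^{tM}$ preserves $\ell\Lambda$. Thus
$M(\ell)\Lambda+\ell[M,\Lambda]=0$. As $\ell$ does not divide $\Lambda(x)=x$, we get
$M(\ell)=\kappa\ell$ and $[M,\Lambda]=-\kappa\Lambda$ for some $\kappa\in\CC$. A commutator
with a diagonal matrix has zero diagonal, so $\kappa=0$. The eigenvalues of $\Lambda$ are
distinct, so $M$ is diagonal, and $M(\ell)=0$ forces $M=0$. Hence $Y=\sigma^*\log\Phi$. For
$n=2$ this contradicts Section \ref{sec:end}.

Let $n>2$. The iterates of $\Phi$ have the form $\Phi^k(p)=e^{U_k(p)\Lambda}p$, where the
coefficients of $U_k$ are polynomials in $k$. Differentiating at $k=0$ shows that
$\log\Phi$ is a multiple of $\Lambda$. Write $Y=qZ$, where $q$ and $Z$ converge and the
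components of $Z$ are coprime. They remain coprime as formal series, since completion
preserves the height of the ideal they generate. So $Z$ is a unit times $\sigma^*\Lambda$,
and we normalize it to $Z=\Lambda+\hot$

By Brjuno's theorem we may assume that $Z$ is a unit times $\Lambda$. Then $Y$ is tangent to
the plane $z=0$, and $\sigma$ maps this plane to a formal graph $z_j=S_j(x,y)$ invariant
under $\Lambda$. Invariance means $DS_j=(j+\frac12)S_j$. The eigenvalues of $D$ on
$\CC[[x,y]]$ are integers, so $S_j=0$. Thus $\sigma$ restricts to a formal conjugacy between
$\exp(Y|_{z=0})$ and $\varphi_u$, again a contradiction.
\end{proof}

\end{document}
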